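\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fp}{{\rm f.p.}\!}

\begin{document}

\title{Expansion by regions for sums and integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expansion by regions is extended from integrals to arbitrary mixtures of sums and integrals of a power of a polynomial with positive coefficients, and is proven to all orders. Regions are facets of an unbounded Newton polyhedron, and each facet prescribes which sums turn into integrals. The remainder after $N$ orders is bounded by $C^N N^{N/\kappa}t^N$, where $\kappa$ is read off from the polyhedron. This exponent is shown to be optimal for generic limits. The result applies to multiloop Feynman integrals at finite temperature or in a finite volume, with massless lines allowed.
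\end{abstract}

\section{Historiographical notes}

Expansion by regions \cite{BS} replaces a Feynman integral depending on a small parameter $t$ by a sum of series whose coefficients are simpler integrals. In the Lee--Pomeransky representation \cite{LP}, the quantity to be expanded is
\begin{equation}
\int_0^\infty\!\ldots\int_0^\infty \prod_{i} x_i^{\nu_i-1}\,P(x,t)^{-\delta}\,\dd x_1\ldots \dd x_n\,,
\label{LPint}
\end{equation}
where $P=U+F$ is the sum of the Symanzik polynomials, $\nu_i$ are the indices of the propagators, and $\delta=d/2$.

For limits typical of Euclidean space, the expansion was proven in \cite{Sm90}. Its mechanism in momentum space was analyzed by Jantzen \cite{Ja}, and Pak and Smirnov \cite{PS} identified regions with facets of a Newton polytope. Semenova, Smirnov and Smirnov \cite{SSS} conjectured that the facets give the complete expansion of (\ref{LPint}) for every polynomial with positive coefficients, and proved special cases. This is the main conjecture of the review \cite{Sm21}. Recently P\~oldaru \cite{Po} derived the asymptotic expansion to all orders from the Mellin transform in $t$. Other recent work \cite{Ga,Be,No} deals with the additional regions which appear when the coefficients have both signs.

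In all these papers every variable is continuous. However, at finite temperature or in a finite volume some loop momenta are discrete. Regions have been used there for particular diagrams, see e.g.\ \cite{EL}, and power-like finite-size effects have been derived at low loop orders, see e.g.\ \cite{Da}. For massive theories, L\"uscher \cite{Lu} showed that finite-size effects are exponentially small. On the mathematical side, the expansion of a single sum $\sum_k f(kt)$ is classical \cite{Za}, and Sargos \cite{Sa} continued multiple Dirichlet series of polynomials analytically by means of the Newton polyhedron. We are not aware of a general rule for the regions of a multiple sum, or of a general estimate of the remainder.

A simple example shows what is different for sums. As $t\to0$,
\begin{equation}
\sum_{k=1}^\infty\frac{k^{\nu-1}}{1+t^2k^2}\sim
\frac{\pi\,t^{-\nu}}{2\sin(\pi\nu/2)}+\sum_{j=0}^\infty(-t^2)^j\,\zeta(1-\nu-2j)\,.
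\label{ex1}
\end{equation}
The first term comes from $k\sim1/t$, where the sum becomes an integral. The series comes from $k\sim1$, where the sum survives and is no longer scaleless. For generic $\nu$ this series diverges factorially. For $\nu=1$ it terminates and the right-hand side is $\pi/(2t)-1/2$, but this misses the term $(\pi/t)/(\ee^{2\pi/t}-1)$ of the exact sum. So a theory of regions for sums should give both the regions and the accuracy which they can reach.

This paper does both, for any number of sums and integrals. The results are formulated in Section~2 and proven in Sections~3 and~4. They are applied to Feynman integrals in Section~5. The conjecture of \cite{SSS,Sm21} is the special case without sums, for which we claim no priority.

\section{Geometrical formulation}

Let
\begin{equation}
P(x,t)=\sum_{w\in S}c_w\,x^{\bar w}\,t^{w_{n+1}}\,,\qquad c_w>0\,,
\end{equation}
where $S\subset\mathbb Z^{n+1}$ is finite and $\bar w=(w_1,\ldots,w_n)$ has non-negative components. Choose a set $D\subset\{1,\ldots,n\}$ of \emph{discrete} variables. The symbol $\int\dd\mu_D(x)$ means summation over $x_i=1,2,\ldots$ for $i\in D$ and integration over $0<x_i<\infty$ for $i\notin D$. Our object is
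\begin{equation}
G(t)=\int\prod_i x_i^{\nu_i-1}\,P(x,t)^{-\delta}\,\dd\mu_D(x)\,.
\label{G}
\end{equation}

A discrete variable cannot be small. Accordingly, we replace the Newton polytope by the polyhedron
\begin{equation}
\mathcal N_P={\rm conv}(S)+\sum_{i\in D}\mathbb R_{\ge0}(-e_i)+\mathbb R_{\ge0}\,e_{n+1}\,,
\end{equation}
where $e_i$ are the basis vectors. Let $\Delta$ be its projection on the first $n$ coordinates. We assume $\dim\Delta=n$; otherwise the integral over the continuous variables is scaleless. As we will see, (\ref{G}) converges if $\re\delta>0$ and $\re\nu/\re\delta$ is an interior point of $\Delta$, and it extends meromorphically to all $(\nu,\delta)$.

A facet $\gamma$ of $\mathcal N_P$ is called \emph{essential} if it has an inward normal of the form $(r^\gamma,1)$. Then $r_i^\gamma\le0$ for $i\in D$, and we put
\[
D_\gamma=\{i\in D:\ r_i^\gamma=0\}\,.
\]
As in \cite{SSS}, we write
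\[
P(t^{r^\gamma_1}x_1,\ldots,t^{r^\gamma_n}x_n,t)=t^{L(\gamma)}\left(P_0^\gamma(x)+P_1^\gamma(x,t)\right),
\]
where $P_0^\gamma$ collects the monomials on $\gamma$ and $P_1^\gamma$ contains positive rational powers of $t$. With $\chi_\gamma=r^\gamma\cdot\nu-L(\gamma)\delta$, the contribution of the region $\gamma$ is defined as the formal series
\begin{equation}
M_\gamma G=t^{\chi_\gamma}\int\prod_i x_i^{\nu_i-1}\,{\cal T}_t\left(P_0^\gamma+P_1^\gamma\right)^{-\delta}\dd\mu_{D_\gamma}(x)
=\sum_{m\ge0}g_{\gamma,m}\,t^{\chi_\gamma+m}\,.
\label{M}
\end{equation}
Here ${\cal T}_t$ expands in powers of $t$, and $m$ runs over multiples of a fixed fraction. Thus \emph{a sum is kept if $r_i^\gamma=0$, and is replaced by an integral from $0$ to $\infty$ if $r_i^\gamma<0$}. Every $g_{\gamma,m}$ is a finite linear combination of the functions
\begin{equation}
Z_\gamma(\nu',\delta')=\int\prod_i x_i^{\nu'_i-1}\left(P_0^\gamma\right)^{-\delta'}\dd\mu_{D_\gamma}(x)
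\label{Z}
\end{equation}
at points which differ from $(\nu,\delta)$ by integers. These functions are defined by analytic continuation from their domain of convergence.

The accuracy of the expansion depends on the space between the regions. Consider all scalings $r\in\mathbb R^n$ with $r_i\le0$ for $i\in D$. A monomial $w$ is \emph{leading} at $r$ if it minimizes $r\cdot\bar w+w_{n+1}$ over $S$. A \emph{cell} is a non-empty set of scalings defined by requiring that given monomials (at least one) be leading and that given $r_i$, $i\in D$, vanish. Cells are closed polyhedra, and their vertices are the vectors $r^\gamma$. Writing $r_J=(r_i)_{i\in J}$, we define
\begin{equation}
\kappa=\min_{J,\tau}\ \min_{r\in\tau}\ \max_{i\in J}|r_i|\,.
\label{kappa}
\end{equation}
The first minimum is over all non-empty $J\subset D$ and all cells $\tau$ which do not meet the subspace $r_J=0$. This is a finite set of linear programs, and $\kappa$ is a positive rational number. If there are no such pairs, we put $\kappa=\infty$. This happens exactly when $D_\gamma=D$ for all $\gamma$.

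Finally, for the primitive integer inward normal $\rho=(\bar\rho,b)$ of any facet of $\mathcal N_P$, let
\[
\alpha(\rho)=\bar\rho\cdot\nu-\delta\min_{w\in S}\rho\cdot w\,.
\]
We call $(\nu,\delta)$ \emph{generic} if $\alpha(\rho)\notin\mathbb Z$ whenever $b=0$, and $b'\alpha(\rho)-b\,\alpha(\rho')\notin\mathbb Z$ whenever $\rho\ne\rho'$ and $b,b'>0$. This excludes a locally finite union of hyperplanes.

\begin{theorem}[Expansion by regions]
For every compact set of generic $(\nu,\delta)$ there is a constant $C$ such that, for all integers $N\ge1$ and all $0<t<1$,
\begin{equation}
\Big|\,G(t)-\sum_\gamma\sum_{m<N}g_{\gamma,m}\,t^{\chi_\gamma+m}\Big|\le C^N N^{N/\kappa}\,t^{N+\chi_0}\,.
\label{main}
\end{equation}
Here $\gamma$ runs over the essential facets and $\chi_0=\min_\gamma\re\chi_\gamma$. Moreover, $|g_{\gamma,m}|\le C^{m+1}(m+1)^{m/\kappa}$.
\end{theorem}

An essential facet contains at least $n+1-|D_\gamma|$ points of $S$. Let us call $P$ \emph{simplicial} if it is exactly this number for every $\gamma$. For fixed $\bar w$, this is so unless the exponents $w_{n+1}$, which specify the limit, satisfy one of finitely many linear relations.

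\begin{theorem}[Optimality]
Let $P$ be simplicial and $\kappa<\infty$. There is an essential facet $\gamma$ with the following property. For almost all $(\nu,\delta)$ and almost all positive coefficients $c_w$, there is $\epsilon>0$ such that $|g_{\gamma,m}|\ge\epsilon^m m^{m/\kappa}$ for infinitely many $m$. In particular, the series diverges, and (\ref{main}) fails for any larger value of $\kappa$.
\end{theorem}

\noindent{\bf Comments.}
\begin{itemize}
\item
If no sum turns into an integral, then $\kappa=\infty$. The series (\ref{M}) then converge for $t<1/C$, and their sum is equal to $G(t)$. This includes the case where $D$ is empty.
\item
If $\kappa<\infty$, the choice $N=\lfloor(\ee Ct)^{-\kappa}\rfloor$ leaves a remainder $O(\exp(-c\,t^{-\kappa}))$ with some $c>0$. We call this optimal truncation. In (\ref{ex1}) one has $\kappa=1$.
\item
Non-generic parameters are reached by analytic regularization. Let $G$ be regular at a given point. Take a complex line through it, with parameter $\lambda$, which lies in no excluded hyperplane. Then (\ref{main}) holds uniformly on a small circle around $\lambda=0$. Averaging over the circle shows that (\ref{main}) holds at $\lambda=0$, with every term replaced by the $\lambda^0$ term of its Laurent expansion and $\chi_0$ replaced by $\chi_0-1$. The proof below gives poles of order at most $n$, so that powers of $\log t$ up to $n$ can appear. Averaging with the weights $\lambda^k$, $k\ge1$, shows that the poles cancel between the regions.
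\item
Theorem~1 also holds for a product $\prod_kP_k^{-\delta_k}$, with the polyhedron of $\prod_kP_k$. In the proof, each $P_k$ is factorized separately in the same sectors.
\end{itemize}

To illustrate the prescriptions, take $P=1+t\,x_1x_2$ with both variables discrete. There are three regions, $r=(-1,0)$, $(0,-1)$ and $(0,0)$, and they give
\begin{align*}
G(t)\sim{}&\frac{\Gamma(\nu_1)\Gamma(\delta-\nu_1)}{\Gamma(\delta)}\,\zeta(1+\nu_1-\nu_2)\,t^{-\nu_1}+(\nu_1\leftrightarrow\nu_2)\\
&+\sum_{j\ge0}\binom{-\delta}{j}\zeta(1-\nu_1-j)\,\zeta(1-\nu_2-j)\,t^j\,.
\end{align*}
At $\nu_1=\nu_2=1$, $\delta=2$, the poles of the first two terms cancel and leave $(2\gamma_E-\log t)/t$. The segment joining $(-1,0)$ and $(0,-1)$ is a cell, and its midpoint gives $\kappa=1/2$. Indeed, the coefficients of the series grow like $(j!)^2$. Observe that $\kappa$ is smaller than the non-zero $|r_i^\gamma|$ of all the regions.

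\section{Proof of the expansion}

We first turn the sums into contour integrals and then use sectors adapted to the Newton polyhedron. This combination is known from the continuation of Dirichlet series \cite{Sa}, and such sectors are familiar for Feynman integrals \cite{KU}. Below, $C$ and $c$ denote positive constants which do not depend on $t$ or on the order of the expansion.

\subsection*{Step 1. Contours}

Choose $0<\theta\le\pi/4$ with $\theta\sum_{i\in D}w_i\le\pi/4$ for all $w\in S$. Let ${\cal C}_\pm$ be the rays $z=\frac12+(x-\frac12)\ee^{\pm\ii\theta}$, $x\ge\frac12$. If $f$ is holomorphic and $O(|z|^{-1-c})$ on and between these rays, Cauchy's theorem applied to $f(z)\cot\pi z$ gives the Abel--Plana type formula
\begin{equation}
\sum_{k=1}^\infty f(k)=\int_{1/2}^\infty f(x)\,\dd x+\sum_\pm\int_{{\cal C}_\pm}\frac{f(z)\,\dd z}{\ee^{\mp2\pi\ii z}-1}\,.
\label{plana}
\end{equation}
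When the discrete variables lie between the rays, every monomial of $P$ has an argument of modulus at most $\pi/4$. Hence $|P|$ is comparable with $P(|x|,t)$, and $P^{-\delta}$ is holomorphic.

Let $\re\delta>0$ and let $\re\nu/\re\delta$ be inside $\Delta$. Then $\re\nu_i<\re\delta\,\deg_{x_i}P$, which is the decay needed in (\ref{plana}). All the sums and integrals involved are bounded by a multiple of the integral of the modulus over real $x$ with $x_i\ge1/2$, $i\in D$. Its convergence is checked in Step~2. So we can apply (\ref{plana}) to every discrete variable and obtain $G=\sum_\sigma G_\sigma$, where $\sigma\in\{0,+,-\}^D$ and
\begin{equation}
G_\sigma(t)=\int_{x_i\ge1/2,\ i\in D}x^\nu\,E(x)\,P(\psi x,t)^{-\delta}\,\frac{\dd x}{x}\,.
\end{equation}
Here $J=\{i:\sigma_i\ne0\}$, $\psi x=(\psi_1x_1,\ldots,\psi_nx_n)$, $\psi_i=1$ for $i\notin J$, and
\[
\psi_i=\ee^{\ii\sigma_i\theta}+\frac{1-\ee^{\ii\sigma_i\theta}}{2x_i}\quad(i\in J)\,,\qquad
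E=\prod_{i\in J}\frac{\ee^{\ii\sigma_i\theta}\,\psi_i^{\nu_i-1}}{\exp(-2\pi\ii\sigma_i\psi_ix_i)-1}\,.
\]
The functions $E$ and $\psi$ depend only on $x_J$, and $|\psi_i|$ is bounded above and below. We also have
\begin{equation}
|E|\le C\ee^{-cX}\,,\qquad X=\max_{i\in J}2x_i\,,
\label{Ebound}
\end{equation}
with $X=1$ if $J$ is empty. We now fix $\sigma$.

\subsection*{Step 2. Sectors}

Put $x_i^*=1/2$ for $i\in D$ and $x_i^*=1$ otherwise. For $t\le1$, the vector with components $-\log(x_i/x_i^*)$ and $-\log t$ runs over the support of the normal fan of $\mathcal N_P$. The rays of this fan are generated by the facet normals $\rho=(\bar\rho,b)$, for which $b\ge0$ and $\rho_i\le0$, $i\in D$. We call a ray
\begin{itemize}
\item \emph{damped} if $\rho_J\ne0$;
\item \emph{active} if $\rho_J=0$ and $b>0$;
\item \emph{boundary} if $\rho_J=0$ and $b=0$.
\end{itemize}
The active rays are precisely the normals $b\,(r^\gamma,1)$ of the essential facets with $J\subset D_\gamma$.

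Order the rays so that the active ones come first, and take the corresponding pulling triangulation \cite{DRS}. That is, subdivide each cone by joining its first ray with the subdivisions of the faces which do not contain that ray. No new rays appear. A simplicial cone contains the first ray of the smallest cone of the normal fan in which it lies. Therefore:
\begin{quote}
$(*)$ A simplicial cone without active rays lies in a cone of the normal fan without active rays.
\end{quote}

In a sector, i.e.\ a maximal simplicial cone with generators $\rho^1,\ldots,\rho^{n+1}$, we put
\[
x_i=x_i^*\prod_ju_j^{\rho_i^j}\,,\qquad t=u^b=\prod_ju_j^{b_j}\,,\qquad0<u_j\le1\,.
\]
There is a point $w^0\in S$ which minimizes all the $\rho^j\cdot w$ at once. Hence
\[
P(\psi x,t)=p(u)\prod_ju_j^{\rho^j\cdot w^0}\,,\qquad
p(u)=\sum_{w\in S}c_w(\psi x^*)^{\bar w}\prod_ju_j^{\rho^j\cdot(w-w^0)}\,,
\]
with non-negative integer exponents in $p$. The sector contributes
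\begin{equation}
A\int_{u^b=t}u^\alpha\,E\,p^{-\delta}\,\frac{\dd u}{u}\,,\qquad
A=(x^*)^\nu\,|\det(\rho^j)|\,,\quad\alpha_j=\alpha(\rho^j)\,.
\label{sector}
\end{equation}
The notation means that $u^b=t$ is solved for any one $u_j$ with $b_j>0$, and the other variables are integrated with the measure $b_j^{-1}\prod_{l\ne j}\dd u_l/u_l$.

Let us denote the damped variables by $v$. For $i\in J$, the quantity $2x_i$ is a monomial in $v$ with non-positive integer exponents, and each $v_j$ occurs in at least one of these monomials. So $E$ and $\psi$ depend only on $v$, and
\begin{equation}
1/v_j\le X\,.
\label{vX}
\end{equation}
At fixed $v$, the function $p$ is a polynomial in the other variables with bounded coefficients, and $\re p\ge c$ on the closed unit cube. Thus there is $0<\eta<1$, independent of $v$, such that $p^{-\delta}$ is holomorphic and uniformly bounded when the undamped variables are within distance $2\eta$ of $[0,1]$.

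At fixed $t$, the variables with $b_j>0$ stay away from zero, and the damped variables are cut off by (\ref{Ebound}) and (\ref{vX}). So (\ref{sector}) converges if $\re\alpha_j>0$ for the boundary variables. The rays with $b=0$ are the facet normals of $\Delta$, and this gives the domain of convergence stated in Section~2. The continuation beyond it is given by the finite part
\begin{equation}
\fp\int_0^1u^a\varphi(u)\frac{\dd u}{u}=\int_\eta^1u^a\varphi(u)\frac{\dd u}{u}+\sum_{k\ge0}\frac{\varphi_k\,\eta^{a+k}}{a+k}\,,
\label{fp}
\end{equation}
where $\varphi_k$ are the Taylor coefficients of $\varphi$ at zero. It is meromorphic in $a$ with simple poles. If $a$ stays at a fixed distance from the integers, Cauchy's inequalities bound it by $C\eta^{-|\re a|}\sup|\varphi|$, with the supremum over the $2\eta$-neighbourhood of $[0,1]$. For several variables, (\ref{fp}) is iterated.

\subsection*{Step 3. The active variables}

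\begin{lemma}
Let $g(u_1,\ldots,u_s)$, $s\ge1$, be holomorphic with $|g|\le1$ when all $u_j$ are within distance $2\eta$ of $[0,1]$. Let $g_{jk}$ be the coefficient of $u_j^k$ in $g$. Let $b_j$ be positive integers with $b_j\alpha_l-b_l\alpha_j\notin\mathbb Z$ for $l\ne j$. Put $T_0=\eta^{b_1+\ldots+b_s}$ and
\[
\Phi(T)=\int_{u^b=T}u^\alpha g\,\frac{\dd u}{u}\,,\qquad
\Phi_{jk}=\frac1{b_j}\,\fp\int g_{jk}\prod_{l\ne j}u_l^{\alpha_l-b_l(\alpha_j+k)/b_j}\,\frac{\dd u_l}{u_l}\,.
\]
Then $|\Phi_{jk}|\le C\,2^{-k}T_0^{-k/b_j}$ and, for all $T>0$ and $N\ge0$,
\begin{equation}
\Big|\Phi(T)-\sum_j\sum_{k<Nb_j}\Phi_{jk}\,T^{(\alpha_j+k)/b_j}\Big|\le C\,(T/T_0)^N\sum_jT^{\re\alpha_j/b_j}\,.
\label{lem}
\end{equation}
The constant does not depend on $g$ and is locally uniform in $\alpha$.
\end{lemma}

\begin{proof}
The exponents in $\Phi_{jk}$ stay at a distance from the integers which is bounded below independently of $k$. Since $|g_{jk}|\le(2\eta)^{-k}$, the bound on (\ref{fp}) gives the bound on $\Phi_{jk}$.

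Let $T<T_0$. Split the domain according to the set $I$ of variables which are smaller than $\eta$. This set is non-empty. For fixed $u_l\in[\eta,1]$, $l\notin I$, the variables in $I$ are constrained by $\prod_{j\in I}u_j^{b_j}=T'$, where
\[
T'=T\prod_{l\notin I}u_l^{-b_l}<\prod_{j\in I}\eta^{b_j}\,.
\]
Expand $g$ in the variables in $I$. The integral of a monomial $u^\beta$ over these variables has the Mellin transform $\prod_{j\in I}\eta^{\beta_j+b_jz}/(\beta_j+b_jz)$ with respect to $T'$. By partial fractions, it is equal to
\[
\sum_{j\in I}\frac{(T')^{\beta_j/b_j}}{b_j}\prod_{l\in I,\ l\ne j}\frac{\eta^{\beta_l-b_l\beta_j/b_j}}{\beta_l-b_l\beta_j/b_j}\,.
\]
By Cauchy's inequalities the resulting series converge absolutely. Collect the terms with $\beta_j=\alpha_j+k$ and sum over $I\ni j$. For each $l\ne j$, the alternatives $l\notin I$ and $l\in I$ produce the two terms of (\ref{fp}). Hence $\Phi(T)=\sum_{j,k}\Phi_{jk}T^{(\alpha_j+k)/b_j}$, and the bound on $\Phi_{jk}$ gives (\ref{lem}).

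Let $T\ge T_0$. Then $\Phi(T)$ is bounded and vanishes for $T>1$. Each retained term is at most $C\,2^{-k}(T/T_0)^NT^{\re\alpha_j/b_j}$, because $k/b_j<N$. So (\ref{lem}) holds again.
\end{proof}

\subsection*{Step 4. The remainder}

Let $v^b$ be the product of the factors $u_j^{b_j}$ over the damped variables. The number $\kappa$ enters through the inequality
\begin{equation}
1/v^b\le X^{1/\kappa}\,.
\label{key}
\end{equation}
To prove it, consider $Y=\sum_j(-\log v_j)\rho^j$, summed over the damped rays of the sector. We have $Y_{n+1}=-\log v^b$ and $Y_i=-\log2x_i$ for $i\in J$. If $Y_{n+1}=0$, there is nothing to prove. Otherwise write $Y=Y_{n+1}(r,1)$. By $(*)$, $Y$ lies in a cone of the normal fan without active rays. The section of this cone at height one is a cell. The cell does not meet $r_J=0$, since all rays have $\rho_J\le0$ and all its rays with $b>0$ have $\rho_J\ne0$. By (\ref{kappa}), $\max_{i\in J}|r_i|\ge\kappa$, which is (\ref{key}).

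Combining (\ref{Ebound}), (\ref{vX}) and (\ref{key}), we obtain, for any bounded real vector $\beta$ and any $M\ge0$,
\begin{equation}
|E|\,v^\beta\,(v^b)^{-M}\le C\,X^{M/\kappa+C}\ee^{-cX}\prod_jv_j\le C^{M+1}(M+1)^{M/\kappa}\prod_jv_j\,.
\label{damp}
\end{equation}
The last factor makes the integral with the measure $\dd v/v$ finite.

Suppose that the sector has active rays. Then (\ref{sector}) is equal to
\[
A\int v^\alpha E\;\Phi(t/v^b)\,\frac{\dd v}{v}\,,
\]
where $\Phi$ is the integral of the Lemma over the active variables. The function $g$ is the finite-part integral of $p^{-\delta}$, with the weights $u_j^{\alpha_j}$, over the boundary variables. It is bounded uniformly in $v$. For an active ray $b_j(r^\gamma,1)$ we have $\alpha_j/b_j=\chi_\gamma$. Insert (\ref{lem}), which is valid for all values of $T=t/v^b$. By (\ref{damp}) with $M=N$, the remainder obeys the bound in (\ref{main}). By (\ref{damp}) with $M=m=k/b_j$, the coefficient of $t^{\chi_\gamma+m}$ is at most $C^{m+1}(m+1)^{m/\kappa}$.

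Suppose that the sector has no active rays. Then $t=v^b$, and we solve this equation for one damped variable. Take the finite part over the boundary variables and multiply the integrand by $(t/v^b)^{N+\chi_0}=1$. Now (\ref{damp}) shows that the whole contribution of the sector obeys the bound in (\ref{main}).

\subsection*{Step 5. The coefficients}

It remains to identify the terms just obtained with (\ref{M}). Fix an essential facet $\gamma$ with the normal $\rho^j=b_j(r^\gamma,1)$. It produces terms only in those $G_\sigma$ for which $J\subset D_\gamma$, and only in the sectors containing $\rho^j$. In such a sector, put $y_i=t^{-r_i^\gamma}x_i$. Then
\[
u_j=\Big(t\prod_{l\ne j}u_l^{-b_l}\Big)^{1/b_j},\qquad
y_i=x_i^*\prod_{l\ne j}u_l^{s_i^l}\,,\qquad s^l=\bar\rho^{\,l}-b_lr^\gamma\,.
\]
The variables $y$ do not involve $u_j$. So the expansion in $u_j$ at fixed $u_l$, which defines $\Phi_{jk}$, is the expansion ${\cal T}_t$ at fixed $y$. The measures agree because $|\det(s^l)|=|\det(\rho^l)|/b_j$.

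The cones generated by the $s^l$ are the projections along $\rho^j$ of the sectors containing $\rho^j$. They subdivide the set of vectors $s\in\mathbb R^n$ with $s_i\le0$ for $i\in D_\gamma$. This set corresponds to the domain $y_i\ge1/2$ for $i\in D_\gamma$ and $y_i>0$ for all other $i$.

Consequently, a term of (\ref{M}) involving $Z_\gamma(\nu',\delta')$ appears, with the same combinatorial factor, as
\begin{equation}
\sum_{\sigma:\ J\subset D_\gamma}\ \sum_{\rm cones}\ \fp\int y^{\nu'}E(y)\,P_0^\gamma(\psi y)^{-\delta'}\,\frac{\dd y}{y}\,,
\label{ident}
\end{equation}
where $E$ is taken with $\nu'$ in place of $\nu$. The finite parts refer to the undamped $u_l$, whose exponents are $s^l\cdot(\nu'-\delta'\bar w^0)$. Expression (\ref{ident}) is meromorphic in $(\nu',\delta')$ and finite at the points which we need.

The projection of $\gamma$ on $\mathbb R^n$ is $n$-dimensional, and $s^l\cdot(\bar w-\bar w^0)\ge0$ on it. If $\re\delta'>0$ and $\re\nu'/\re\delta'$ is inside this projection, all the exponents have positive real parts. Then the finite parts are ordinary integrals, and the cones combine into the whole domain. By (\ref{plana}), the sum over $\sigma$ restores the sums over $y_i$, $i\in D_\gamma$, and gives (\ref{Z}). Hence (\ref{ident}) is the analytic continuation of (\ref{Z}). Theorem~1 is proven. $\Box$

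\section{The rate of divergence}

Let us prove Theorem~2. For a simplicial $P$, the functions (\ref{Z}) can be evaluated explicitly. Let $B=S\cap\gamma$. The vectors $(\bar w',1)$, $w'\in B$, and $(e_i,0)$, $i\in D_\gamma$, form a basis of $\mathbb R^{n+1}$. Write
\begin{equation}
(\nu,\delta)=\sum_{w'\in B}\beta_{w'}\,(\bar w',1)-\sum_{i\in D_\gamma}\xi_i\,(e_i,0)\,.
\label{basis}
\end{equation}
Use $\Gamma(\delta)(P_0^\gamma)^{-\delta}=\int_0^\infty z^{\delta-1}\ee^{-zP_0^\gamma}\dd z$, and take the quantities $z\,x^{\bar w'}$ as integration variables. This gives
\begin{equation}
Z_\gamma(\nu,\delta)=\frac{\rm const}{\Gamma(\delta)}\prod_{w'\in B}\Gamma(\beta_{w'})\,c_{w'}^{-\beta_{w'}}\prod_{i\in D_\gamma}\zeta(1+\xi_i)\,,
\label{explicit}
\end{equation}
with a non-zero constant. For $w\in S\setminus B$, let $\beta_{w'}(w)$ and $\xi_i(w)$ be the coordinates of $(\bar w,1)$ in (\ref{basis}). Define
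\[
h_w=r^\gamma\cdot\bar w+w_{n+1}-L(\gamma)>0\,,\qquad
\mu_w=\sum_{i\in D_\gamma}\max(0,-\xi_i(w))\,.
\]

\subsection*{Step 1. There are $\gamma$ and $w$ with $h_w\le\kappa\mu_w$}

Consider the polyhedron $Q$ of points $(r,\Lambda)$ defined by
\[
f_w=r\cdot\bar w+w_{n+1}-\Lambda\ge0\quad(w\in S)\,,\qquad-r_i\ge0\quad(i\in D)\,.
\]
We identify cells with the faces of $Q$ on which some $f_w$ vanishes. Since $\dim\Delta=n$, the polyhedron contains no line. Since $P$ is simplicial, it is simple: exactly $n+1$ inequalities are tight at each vertex $(r^\gamma,L(\gamma))$.

Let $J$, $\tau$ and $r^*\in\tau$ attain the minimum (\ref{kappa}). We may assume that $r_i^*=-\kappa$ for all $i\in J$. Indeed, if the other indices are removed from $J$, then $r^*$ remains a local minimum of $\max_{i\in J}|r_i|$ on $\tau$, and by convexity a global one. We may also take for $r^*$ a vertex of the slice $r_J=r_J^*$ of $\tau$, and for $\tau$ the smallest cell containing $r^*$. Then $r^*$ is a vertex of the same slice of $Q$.

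Intersect $Q$ with the subspace where all $r_i$, $i\in J$, are equal. The intersection contains points with $r_J=0$. So it has an edge through $r^*$ along which the common value $|r_i|$ decreases. Let $\tau'$ be the smallest face of $Q$ containing this edge. It meets the subspace in the edge only, so that the map $(r,\Lambda)\mapsto r_J$ is injective on $\tau'$. In particular, $\tau'$ is a cell and $\dim\tau'\le|J|$.

The cell $\tau'$ contains points with $\max_{i\in J}|r_i|<\kappa$. By (\ref{kappa}), it meets $r_J=0$. The intersection is a face and a single point, so it is a vertex $r^\gamma$. The $|J|$ inequalities $-r_i\ge0$, $i\in J$, are tight at $r^\gamma$ and not at $r^*$. Since $Q$ is simple and $\dim\tau'\le|J|$, all the other inequalities which are tight at $r^\gamma$ are tight on the whole of $\tau'$.

As $r^\gamma\notin\tau$, some inequality is tight at $r^*$ and not at $r^\gamma$. Suppose that it is $-r_l\ge0$. Then $\tau'$ does not meet $r_{J\cup\{l\}}=0$. But the points of the segment from $r^\gamma$ to $r^*$ which are close to $r^*$ have $|r_i|<\kappa$ for all $i\in J\cup\{l\}$. This contradicts (\ref{kappa}). So the inequality is $f_w\ge0$ with some $w\notin B$. Now use the identity
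\[
f_w=h_w+\sum_{w'\in B}\beta_{w'}(w)f_{w'}-\sum_{i\in D_\gamma}\xi_i(w)\,r_i\,.
\]
At $r^*$ it reads $0=h_w+\kappa\sum_{i\in J}\xi_i(w)$, and therefore $h_w\le\kappa\mu_w$.

\subsection*{Step 2. The lower bound}

Take this $\gamma$ and $w$, and let $m=kh_w$. Then $g_{\gamma,m}$ is a polynomial of degree $k$ in $c_w$, with the leading coefficient
\[
A_k=\binom{-\delta}{k}Z_\gamma(\nu+k\bar w,\delta+k)\,.
\]
For almost all $(\nu,\delta)$, the numbers $\delta$, $\beta_{w'}$ and $\xi_i$ are not real, and $\zeta(1+\xi_i)\ne0$. For fixed non-real $z$ and real $a$, Stirling's formula and the functional equations give, as $k\to\infty$,
\[
|\Gamma(z+ka)|=k^{ka}\ee^{O(k)}\,,\qquad|\zeta(z+ka)|=k^{k\max(0,-a)}\ee^{O(k)}\,,
\]
provided $\zeta(z)\ne0$ in the case $a=0$. Since $\sum_{w'}\beta_{w'}(w)=1$, the gamma functions in (\ref{explicit}) compensate the $k!$ of the binomial coefficient. By Step~1,
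\[
|A_k|=k^{k\mu_w}\ee^{O(k)}\ge m^{m/\kappa}\ee^{-Cm}\,.
\]

Fix all coefficients except $c_w$. By Cartan's lemma \cite{Le}, a monic polynomial of degree $k$ is smaller than $\epsilon^k$ in modulus on a set of the real line of measure at most $4\ee\epsilon$. By Fatou's lemma, the set of $c_w$ for which $|g_{\gamma,kh_w}|<\epsilon^k|A_k|$ for all large $k$ also has measure at most $4\ee\epsilon$. Letting $\epsilon\to0$, we obtain the lower bound of Theorem~2 for almost all $c_w$.

Finally, suppose that (\ref{main}) holds with some $\kappa'>\kappa$. Subtract it for $N$ and $N+1$. The functions $t^{\chi_\gamma+m-N}$ with $N\le m<N+1$ form a fixed finite set, which is linearly independent on $[1/2,1)$ for almost all $(\nu,\delta)$. This gives $|g_{\gamma,m}|\le C^NN^{N/\kappa'}$, in contradiction with the lower bound. Theorem~2 is proven. $\Box$

\section{Feynman integrals with compact dimensions}

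Consider a connected graph with $h$ loops in a space with $d$ infinite directions and $p$ circles of lengths $R_1,\ldots,R_p$. Finite temperature corresponds to $p=1$. We keep the mode numbers of the external momenta fixed. The compact components of the momentum of a line $l$ are then $2\pi\ell_l^\mu(k)/R_\mu$, where $\ell_l^\mu$ is an affine function, with rational coefficients, of the loop mode numbers $k\in\mathbb Z^{hp}$.

For each $k$ we have a $d$-dimensional Feynman integral with shifted masses. Up to the usual prefactor, it is given by (\ref{LPint}) with
\begin{equation}
P=U+F+U\sum_lx_l\,\omega_l^2\,,\qquad\omega_l^2=\sum_\mu\big(2\pi\ell_l^\mu(k)/R_\mu\big)^2\,.
\label{Pcomp}
\end{equation}
We allow any limit in which $F$ has positive coefficients as a polynomial in $x$ and $t^{\pm1}$, and each $R_\mu^2$ is a positive multiple of an integer power of $t$. So a large or small volume can be combined, for example, with a Sudakov limit.

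As a polynomial in $k$, (\ref{Pcomp}) has coefficients of both signs. To remove them, introduce a coordinate $k_0$ which makes the functions $\ell_l^\mu$ homogeneous. Cut $\mathbb R^{hp+1}$ by the hyperplanes $\ell_l^\mu=0$ and by the coordinate hyperplanes. Refine the resulting fan so that each cone is generated by a part of a lattice basis \cite{Fu}. Every lattice point with $k_0=1$ lies in the relative interior of exactly one cone. Exactly one generator $q_0$ of this cone has $k_0=1$, and the other generators $q_i$ have $k_0=0$. So $\mathbb Z^{hp}$ splits into finitely many \emph{pieces}
\[
q_0+\sum_ij_i\,q_i\,,\qquad j_i=1,2,\ldots\,.
\]
On each piece, $\ell_l^\mu=\pm(a_0+\sum_ia_ij_i)$ with $a_0,a_i\ge0$. Thus $P$ has positive coefficients in the variables $x_l$ and $j_i$.

Each piece is therefore of the form (\ref{G}), with $\delta=d/2$ and $\nu_i=1$ for the discrete variables $j_i$. Scaleless pieces are set to zero as usual, and divergent ones are understood by analytic continuation. The values $\nu_i=1$ cause no singularity at generic $d$ and generic indices. Indeed, the poles of $G$ lie at integer values of $\alpha(\rho)$ with $b=0$. If $\rho$ has a non-zero component along some $x_l$, then $\alpha(\rho)$ depends on the index of this line. If not, it depends on $d$, because $P$ involves every $j_i$.

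Hence \emph{Theorem~1 and the comment on analytic regularization give the complete expansion of any such Feynman sum-integral, in any of these limits}. In the large-volume limit we can say more.

\begin{theorem}[Large volume]
Let all $R_\mu$ be proportional to $R=1/t$. Let the masses $m_l\ge0$ and the non-compact components of the external momenta be fixed, the latter being Euclidean. Then, in every piece, all regions have $r_l\in\{0,-2\}$ for the lines and $r_i\in\{0,-1\}$ for the discrete variables, and $\kappa\ge1$. So, at any number of loops, optimal truncation leaves a remainder $O(\ee^{-cR})$.
\end{theorem}

\begin{proof}
Write $F=W+U\sum_lm_l^2x_l$, where $W$ is the sum over 2-trees weighted with the squared Euclidean momentum flowing between their components. Consider the incidence vectors of the lines together with one more vector, formed by a generic component of the external momenta. The bases of this system of vectors are the trees, and the 2-trees occurring in $W$ supplemented by the extra vector. So the monomials of $U+W$ are the products of $x_l$ over the complements of the bases, with the extra variable set to one. A basis is optimal for given weights if and only if no single exchange improves it. Hence optimal bases stay optimal when a non-decreasing function is applied to the weights.

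Let $r$ belong to a cell. If no monomial of $U$ is leading at $r$, add the same positive number to all $r_l$ until one is. All other terms of $P$ have degree $h+1$ in $x$. So the leading monomials stay leading, the point stays in the cell, and the $r_i$, $i\in D$, do not change. We may thus assume that a monomial of $U$ is leading.

Put $z_l=-r_l$, $y_i=2+2r_i\le2$, and also $j_0=1$, $y_0=2$. Then $t^2j_ij_{i'}$ scales with the exponent $(y_i+y_{i'})/2$. If this monomial occurs in $\omega_l^2$, so do $t^2j_i^2$ and $t^2j_{i'}^2$. Our assumption is therefore equivalent to three conditions:
\begin{itemize}
\item a monomial of $U$ has the smallest exponent in $U+W$;
\item $z_l\le0$ for every massive line;
\item $z_l\le y_i$ whenever $t^2j_i^2$ occurs in $\omega_l^2$.
\end{itemize}
The leading monomials of $P$ are the optimal monomials of $U+W$, and the products of an optimal monomial of $U$ with $m_l^2x_l$ if $z_l=0$, or with $x_lt^2j_ij_{i'}$ if $z_l=y_i=y_{i'}$.

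Now replace each positive $z_l$ or $y_i$ by $2$, and each non-positive one by $0$. This map is non-decreasing and fixes $0$ and $2$. It preserves the three conditions, the optimality of bases, the equalities just listed, and the equalities $r_i=0$. So the new point lies in the same cell.

If the cell is a vertex, the new point is $r$ itself, which proves the statement about the regions. If $\max_{i\in J}|r_i|<1$, then $y_i>0$ for $i\in J$, and the new point has $r_J=0$. So the cell meets $r_J=0$. By (\ref{kappa}), $\kappa\ge1$.
\end{proof}

Thus every line is either hard ($x_l\sim1$) or soft ($x_l\sim R^2$). The simplest example has one massless line and one line of unit mass. For a circle of length $2\pi/t$,
\[
I(t)=\sum_{k\in\mathbb Z}\int\frac{\dd^dq}{\pi^{d/2}}\,\frac1{(q^2+t^2k^2)^{a_1}(q^2+t^2k^2+1)^{a_2}}\,.
\]
The pieces are $k=0$, $k>0$ and $k<0$. For $k>0$ we have $P=U(1+x_2+t^2k^2U)$ with $U=x_1+x_2$, and there are three regions $(r_1,r_2,r_k)$.

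The region $(0,0,-1)$, together with its copy for $k<0$, gives the infinite-volume integral. The region $(0,0,0)$ gives terms proportional to $\zeta(-2j)$. Only $2\zeta(0)=-1$ survives, and it cancels the piece $k=0$. The region $(-2,0,0)$ and its copy give the finite-size corrections
\[
2\sum_{j\ge0}\binom{-a_2}{j}\frac{\Gamma(a_1-j-d/2)}{\Gamma(a_1-j)}\,\zeta(2a_1-2j-d)\;t^{\,d+2j-2a_1}\,.
\]
For generic parameters the terms grow like $(2j)!$, in agreement with $\kappa=1$. For $a_1=1$ and $d=3$ only the first term survives. With the standard normalization and $t=2\pi T$, it is the familiar thermal term $T^2/12$.

\section{Conclusion}

The geometrical prescriptions of expansion by regions hold for sums as well as for integrals. One adds a ray to the Newton polytope for every discrete variable, and in each region integrates those discrete variables which are large. The same polyhedron determines the number $\kappa$ which controls the accuracy of the expansion. In particular, for simplicial polynomials and almost all parameters, the expansion converges if and only if no sum turns into an integral.

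Let us also state what has not been proven.
\begin{itemize}
\item
For non-simplicial polynomials, (\ref{main}) is only an upper bound. We have not shown that $\kappa$ is optimal for them.
\item
The constant $c$ in the remainder $\exp(-c\,t^{-\kappa})$ has not been determined. For massive theories in a large volume it is known \cite{Lu}.
\item
Positivity of the coefficients is used throughout. Sums with singularities near the real axis, such as those above a threshold in a finite volume, are not covered.
\end{itemize}

\end{document}
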